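\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{nosep}
\setlist[itemize]{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem{note}{Note}
\newtheorem{remark}{Remark}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\DPQ}{{\mathcal D}_{PQ}}

\title{Vital Edges for $(s,t)$-mincut: A Greedy Algorithm and a Short Route to the Optimal Sensitivity Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a directed weighted graph with $n$ vertices, $m$ edges, a source $s$, and a sink $t$. Baswana and Bhanja [ICALP 2024] proved two main results on how its $(s,t)$-mincut responds when one edge fails or loses capacity. We give short, self-contained proofs of both.

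\medskip\noindent
\textbf{1. Algorithm:} At most $3n-2$ maximum flow computations find every edge whose failure lowers the $(s,t)$-mincut, together with the amount lost.

\medskip\noindent
\textbf{2. Sensitivity Oracle:} In $\OO(n^2)$ space one can report, after any decrease in the capacity of one edge, the new mincut capacity in $\OO(1)$ time, a new mincut $C$ in $\OO(|C|)$ time, and the Picard--Queyranne DAG of all new mincuts in $\OO(m)$ time.

\medskip\noindent
The earlier proofs use a generalized maxflow-mincut theorem, the ancestor tree of Cheng and Hu, two further trees, and a representation of all Steiner $(s,t)$-mincuts. We replace these by one Kruskal-style loop, in which each flow computation either finds a new cut or merges two groups of vertices. Neither event can happen more than $n-1$ times. The cuts give the vital edges, and the merges give the DAG.
\end{abstract}

\section{Introduction}
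A basic question about a network is which of its links matter, and by how much. For $(s,t)$-mincut this question has an algorithmic form, in which we evaluate all edges at once. It also has a data structure form, in which we preprocess the graph and then answer queries about single edges. This article treats both forms for directed weighted graphs.

Let $G=(V,E)$ have $n$ vertices, $m$ edges, and a real capacity $w(e)>0$ on each edge. Fix a source $s$ and a sink $t$. Throughout, a \emph{cut} is a set $C\subset V$ with $s\in C$ and $t\notin C$. An edge $(u,v)$ \emph{leaves} $C$ if $u\in C$ and $v\notin C$, and \emph{enters} $C$ if $v\in C$ and $u\notin C$. The capacity $c(C)$ is the total capacity of the edges leaving $C$. Its least value is $f^*$, and the cuts attaining it are the \emph{mincuts}.

\begin{definition}[vital edge]
The vitality of an edge is the amount by which $f^*$ drops when the edge is deleted. Edges of positive vitality are vital.
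\end{definition}

\begin{definition}[mincut for an edge]
Among the cuts that an edge $e$ leaves, those of least capacity are the mincuts for $e$.
\end{definition}

For undirected graphs, $\OO(n)$ maximum flow computations find an edge of largest vitality \cite{ACN01}, and even the vitality of every edge \cite{AFLR19}. The directed case was left open in \cite{AFLR19} and settled by Baswana and Bhanja \cite{BB24}. They also built an optimal \emph{sensitivity oracle}, a data structure that answers mincut queries after the capacity of one edge is reduced. Among other things, it reports the DAG $\DPQ$ of Picard and Queyranne \cite{PQ80}, which encodes all mincuts.

The proofs in \cite{BB24}, the only ones we know of, have several layers. The algorithm combines a generalization of the maxflow-mincut theorem with the ancestor tree of Cheng and Hu \cite{CH91}. The oracle adds a tree of mincuts for vital edges. To report $\DPQ$, it further adds a structure for all Steiner $(s,t)$-mincuts and a hierarchy tree of Steiner sets. This suggests the following question.

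\begin{question}\label{q:main}
Can the algorithm and the oracle both be derived from the ordinary maxflow-mincut theorem, by one elementary argument?
\end{question}

\subsection{Our results}
We answer Question~\ref{q:main} by reproving the two main theorems of \cite{BB24} (Theorems 1.5 and 1.2 of its arXiv version).

\paragraph*{A. Algorithm for Computing All Vital Edges}
The first result comes with an explicit count of flow computations.

\begin{theorem}[All Vital Edges]\label{thm:alg}
The vitality of every edge of $G$ can be found with at most $3n-2$ maximum flow computations and $\OO(mn)$ additional time.
\end{theorem}

The algorithm keeps, for each edge, an upper estimate that determines its vitality. It runs Kruskal's algorithm for a maximum spanning forest on the estimates of the saturated edges, and checks each selected edge with one flow computation. A failed check yields a cut that improves the estimates. A successful check merges two groups of vertices and settles every saturated edge between them.

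\paragraph*{B. Sensitivity Oracle for $(s,t)$-mincut}
The same run of the algorithm supplies the oracle.

\begin{theorem}[Sensitivity Oracle]\label{thm:oracle}
With $\OO(n)$ maximum flow computations and $\OO(mn)$ additional time, $G$ can be preprocessed into $\OO(n^2)$ space so that the following holds. Given an edge $e$ and $\Delta\ge0$, let $G'$ be $G$ with $w(e)$ lowered by $\Delta$. Then we can output
\begin{enumerate}
\item the mincut capacity of $G'$ in $\OO(1)$ time,
\item a mincut $C$ of $G'$ in $\OO(|C|)$ time, and
\item the DAG $\DPQ(G')$ in $\OO(m)$ time.
\end{enumerate}
\end{theorem}

The space bound is optimal by a lower bound in \cite{BB24}.

\paragraph*{C. Mincut Cover and an $\OO(n)$ Space Oracle}
One more short lemma gives two companion results of \cite{BB24} (Theorems 1.1 and 1.3 there). Theorems~\ref{thm:alg} and~\ref{thm:oracle} do not depend on it.

\begin{theorem}[Mincut Cover and Compact Oracle]\label{thm:cover}
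Some set of at most $n-1$ cuts contains a mincut for each vital edge. Moreover, if queries are promised to satisfy $e\in E$ and $0\le\Delta\le w(e)$, then $\OO(n)$ space suffices for Theorem~\ref{thm:oracle}(1).
\end{theorem}

Table~\ref{tab:compare} compares the ingredients of the two sets of proofs.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|p{6.3cm}|p{4.9cm}|}
\hline
\textbf{Task} & \textbf{Proof in \cite{BB24}} & \textbf{Proof here}\\
\hline
All vital edges & Generalized maxflow-mincut theorem, forest flow, ancestor tree \cite{CH91} & Forest flow, one greedy loop\\
\hline
Capacity and cut & Tree of mincuts for vital edges & Table filled in by the loop\\
\hline
Reporting $\DPQ$ & Steiner mincut structure, Steiner hierarchy tree, topological orders & Merges of the loop, topological orders\\
\hline
\end{tabular}
\caption{What each proof uses. A forest flow is a maximum flow as in Lemma~\ref{lem:forest}.}
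\label{tab:compare}
\end{table}

\subsection{Related works}
\paragraph*{Vital Edges:} The closest work is \cite{BB24}, and we keep several of its ideas. One is to start from a forest flow. Another is that the direction of a saturated edge can be ignored. For reporting $\DPQ$, we keep the use of a pivot vertex and the storage of a DAG as a topological order, the latter building on \cite{BBP23}. Lemma~\ref{lem:enter} and the tree in Section~\ref{sec:cover} are also from \cite{BB24}. Everything we use from these sources is proved below. Our contribution is the loop of Section~\ref{sec:alg} and the use of its merges in Lemma~\ref{lem:pairs}.

\paragraph*{Few Cuts for Many Pairs:} Hassin \cite{Has88} and Cheng and Hu \cite{CH91} showed that $n-1$ cuts suffice to separate all pairs optimally, for an arbitrary cost function. The count in Lemma~\ref{lem:count} is a form of that argument. Our loop follows Kruskal \cite{Kru56}, and is close in spirit to Hassin's algorithm for solution bases \cite{Has90}. For undirected graphs, Gusfield and Naor \cite{GN93} obtained the DAGs of all pairs from $n-1$ flows.

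\paragraph*{Sensitivity Oracles:} Later oracles handle Steiner mincuts in undirected weighted graphs \cite{Bha24}, and maximum flows and multiple failures in directed unweighted graphs \cite{ACPPS26}.

\subsection{Organization of the manuscript}
Section~\ref{sec:prelim} fixes notation and recalls two standard facts about flows. Sections~\ref{sec:alg}, \ref{sec:oracle}, and \ref{sec:cover} prove Theorems~\ref{thm:alg}, \ref{thm:oracle}, and \ref{thm:cover}, in that order.

\section{Preliminaries}\label{sec:prelim}
We make the usual assumptions that $G$ has no loops or parallel edges, that $n=\OO(m)$, and that a capacity fits in one word. Antiparallel edges are allowed. A cut \emph{separates} two vertices if it contains exactly one of them, and \emph{splits} a set if it separates two of its members. We use the following notation.
\begin{itemize}
\item $\lambda(a,b)$ is the least capacity of a cut that contains $a$ but not $b$, and $\LL(a,b)$ is the family of such cuts of least capacity. If there is no such cut, then $\lambda(a,b)=\infty$ and $\LL(a,b)=\emptyset$. For an edge $e=(u,v)$, we write $\lambda(e)=\lambda(u,v)$.
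\item $G_{a,b}$ is $G$ with extra edges $(s,a)$ and $(b,t)$, each of capacity larger than the total capacity of $G$. If $\LL(a,b)$ is nonempty, it is the family of mincuts of $G_{a,b}$. So one flow computation gives $\lambda(a,b)$ and a cut attaining it.
\item $\tau(e)=\min\{\lambda(e),\,f^*+w(e)\}$.
\end{itemize}
Lowering $w(e)$ by $\Delta\le w(e)$ subtracts $\Delta$ from the cuts that $e$ leaves and changes no other cut. Hence the new mincut capacity is
\begin{equation}\label{eq:new}
f'=\min\{f^*,\,\lambda(e)-\Delta\}=\min\{f^*,\,\tau(e)-\Delta\}.
\end{equation}
In particular, the vitality of $e$ is $f^*+w(e)-\tau(e)$, and $e$ is vital exactly when $\lambda(e)<f^*+w(e)$.

Given a flow $f$, call an edge \emph{empty} if $f(e)=0$, \emph{saturated} if $f(e)=w(e)$, and \emph{partial} otherwise. The \emph{residual graph} has an arc $x\to y$ for each unsaturated edge $(x,y)$ and an arc $y\to x$ for each nonempty edge $(x,y)$. A vertex set is \emph{closed} in a digraph if no arc leaves it.

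\begin{lemma}\label{lem:flow}
Let $f$ be a maximum flow and $C$ a cut.
\begin{enumerate}
\item $C$ is a mincut if and only if all edges leaving it are saturated and all edges entering it are empty. Equivalently, $C$ is closed in the residual graph.
\item If an empty edge $e$ leaves $C$, or a saturated edge $e$ enters $C$, then $c(C)\ge f^*+w(e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the maxflow-mincut theorem \cite{FF56}, the net flow out of $C$ is $f^*$. Therefore
\[
c(C)-f^*=\sum_{e\text{ leaves }C}\bigl(w(e)-f(e)\bigr)+\sum_{e\text{ enters }C}f(e).
\]
Both claims follow because every term is nonnegative.
\end{proof}

\begin{lemma}[Forest flow; cf.\ Chapter 11 of \cite{AMO93}]\label{lem:forest}
Any maximum flow can be turned, in $\OO(mn)$ time, into one with at most $n-1$ partial edges.
\end{lemma}
\begin{proof}
Insert the partial edges one at a time into an undirected forest. Whenever a cycle appears, push flow around it until one of its edges becomes empty or saturated, and remove all such edges from the forest. This preserves the flow value and takes $\OO(n)$ time per insertion. At the end, all partial edges lie in the forest.
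\end{proof}

The DAG $\DPQ(G)$ is the residual graph of a maximum flow, with each class of vertices that no mincut separates contracted to one node \cite{PQ80}. By Lemma~\ref{lem:flow}(1), an edge between two nodes appears reversed if it leaves a mincut, and in its own direction if it enters one. So the DAG does not depend on the flow.

\section{An Algorithm for Computing All Vital Edges}\label{sec:alg}
By Equation~\eqref{eq:new}, it suffices to compute $\tau(e)$ for every edge. Algorithm~\ref{alg:main} maintains an estimate $\theta(e)$, which starts at $f^*+w(e)$ and is only ever lowered to the capacity of a cut that $e$ leaves. Thus at all times
\begin{equation}\label{eq:inv}
\tau(e)\le\theta(e)\le f^*+w(e).
\end{equation}
From now on, the words empty, partial, and saturated refer to the flow $f$ of the algorithm.

\begin{algorithm}[ht]
\caption{Computing $\tau(e)$ for all edges}\label{alg:main}
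\begin{algorithmic}[1]
\State Compute a maximum flow $f$ with at most $n-1$ partial edges.
\State Set $\theta(e)\gets f^*+w(e)$ for each edge $e$, and make each vertex its own group.
\State Call \textsc{Probe}$(e)$ for each partial edge $e$.
\While{some saturated edge joins two different groups}
  \State Among these edges, choose $e$ with the largest $\theta(e)$, and call \textsc{Probe}$(e)$.
  \State If $\theta(e)$ did not drop, merge the two groups. The \emph{value} of this merge is $\theta(e)$.
\EndWhile
\Statex
\Procedure{Probe}{$e$}
  \State Compute $\lambda(e)$ by one maximum flow computation.
  \If{$\lambda(e)<\theta(e)$}
    \State \emph{Record} a mincut $C$ for $e$.
    \State For each edge $e'$ leaving $C$ with $\theta(e')>c(C)$, set $\theta(e')\gets c(C)$ and $\mathrm{cut}(e')\gets C$.
  \EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

We first bound the number of iterations.

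\begin{lemma}\label{lem:count}
The while loop makes at most $n-1$ merges and records at most $n-1$ cuts.
\end{lemma}
\begin{proof}
Each merge reduces the number of groups, which gives the first bound.

For the second, stop after any number of iterations. Sort the cuts recorded in the loop by capacity, breaking ties in order of recording. Let $C$ be one of them, recorded while probing the saturated edge $e$. We claim that no cut $D$ preceding $C$ separates the ends of $e$.

Since $c(D)\le c(C)<f^*+w(e)$, Lemma~\ref{lem:flow}(2) shows that $e$ does not enter $D$. Suppose that $e$ leaves $D$. Then $c(D)\ge\lambda(e)=c(C)$, so the capacities are equal and $D$ was recorded before $C$. From that moment $\theta(e)\le\lambda(e)$, so probing $e$ could not have recorded $C$. This proves the claim.

Each cut in the sorted list therefore strictly refines the partition of $V$ formed by its predecessors. This can happen at most $n-1$ times.
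\end{proof}

The next lemma explains why edges inside a group need no probe.

\begin{lemma}\label{lem:groups}
The values of successive merges never increase. Just after a merge of value $k$, every cut that splits a group has capacity at least $k$.
\end{lemma}
\begin{proof}
Estimates only drop and the set of candidate edges only shrinks, so the largest estimate of a candidate never increases.

A cut $C$ that splits a group separates the ends of a saturated edge $e$ that caused a merge, of some value $k'\ge k$. If $e$ leaves $C$, then $c(C)\ge\lambda(e)\ge k'$, because that probe did not lower $\theta(e)$. If $e$ enters $C$, then $c(C)\ge f^*+w(e)\ge k'$ by Lemma~\ref{lem:flow}(2) and Inequality~\eqref{eq:inv}.
\end{proof}

\begin{lemma}\label{lem:correct}
When the algorithm stops, $\theta(e)=\tau(e)$ for every edge $e$.
\end{lemma}
\begin{proof}
By Inequality~\eqref{eq:inv}, it suffices to show $\theta(e)\le\lambda(e)$. For an empty edge this follows from Lemma~\ref{lem:flow}(2). For a partial edge it holds after its probe. For a saturated edge, let $k$ be the value of the merge that put its ends in one group. The edge was a candidate in that iteration, so $\theta(e)\le k$. Lemma~\ref{lem:groups} gives $k\le\lambda(e)$.
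\end{proof}

Every iteration records a cut or makes a merge. So the algorithm performs at most $1+(n-1)+2(n-1)=3n-2$ flow computations, with $\OO(m)$ further time per probe. This proves Theorem~\ref{thm:alg}.

\section{An Optimal Sensitivity Oracle for $(s,t)$-mincut}\label{sec:oracle}
We store $G$ and the flow $f$. We also store, as vertex lists, one mincut $C_0$ of $G$ and the at most $2(n-1)$ recorded cuts. An $n\times n$ table holds $w(e)$, $\tau(e)$, and the pointer $\mathrm{cut}(e)$. All this takes $\OO(n^2)$ space.

Consider a query $(e,\Delta)$ with $e=(u,v)$. Using the table we may assume $\Delta\le w(e)$, since a larger value also means that $e$ fails. If $\Delta=w(e)$, then $e$ is absent from $G'$.

\subsection{Reporting the Capacity and a Cut}
Equation~\eqref{eq:new} gives $f'$ in constant time. If $f'=f^*$, then $C_0$ is a mincut of $G'$. Otherwise $\tau(e)<f^*+w(e)$, so $\mathrm{cut}(e)$ was set, and its capacity in $G'$ is $\tau(e)-\Delta=f'$. This proves parts (1) and (2) of Theorem~\ref{thm:oracle}.

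\subsection{Reporting the DAG}
We show that $\OO(n)$ of the families $\LL(a,b)$ serve all queries, and that each of them can be stored in $\OO(n)$ space.

\begin{lemma}\label{lem:pairs}
There is a set $P$ of at most $3(n-1)$ ordered pairs of vertices with the following property. Each nonempty edge $e$ has a set $P(e)\subseteq P$ of at most two pairs such that every cut $C$ that $e$ leaves, with $c(C)\le\tau(e)$, belongs to $\LL(a,b)$ for some $(a,b)\in P(e)$.
\end{lemma}
\begin{proof}
For a partial edge $e=(u,v)$, take $P(e)=\{(u,v)\}$. This uses at most $n-1$ pairs.

Fix an order on $V$, and call the first vertex of a group its \emph{leader}. Let \emph{phase $k$} consist of all merges of value $k$; they are consecutive by Lemma~\ref{lem:groups}. Let $e=(u,v)$ be saturated, and let its ends join in phase $k$. As in Lemma~\ref{lem:correct}, $\tau(e)\le k$. Let $a$ and $b$ be the leaders of the groups of $u$ and $v$ before this phase, and let $q$ be the leader of their common group after it. Take $P(e)=\{(a,q),(q,b)\}$, omitting a pair whose entries coincide.

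All merges before the phase have value above $k$, and $c(C)\le k$. By Lemma~\ref{lem:groups}, $C$ splits no group present before the phase, so $a\in C$ and $b\notin C$. By the same lemma, applied after the phase, $\lambda(a,q)\ge k$ and $\lambda(q,b)\ge k$. Hence $C\in\LL(a,q)$ if $q\notin C$, and $C\in\LL(q,b)$ if $q\in C$.

It remains to count these pairs. If $a\ne q$, then phase $k$ is the unique phase in which $a$ ceases to be a leader, so $a$ determines $q$. The same holds for $b$. At most $n-1$ vertices ever cease to be leaders, so saturated edges use at most $2(n-1)$ pairs.
\end{proof}

\begin{definition}[ranking]
A map $\pi:V\to\{1,\dots,n\}$ is a ranking of a family $\LL$ of cuts if, for all $x,y\in V$,
\begin{itemize}
\item $\pi(x)<\pi(y)$ implies that some member of $\LL$ contains $x$ but not $y$, and
\item $\pi(x)=\pi(y)$ implies that no member of $\LL$ separates $x$ and $y$.
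\end{itemize}
\end{definition}

The next two lemmas convert between rankings and digraphs.

\begin{lemma}\label{lem:compress}
Given a digraph $H$ on $V$, a ranking of the cuts closed in $H$ can be computed in linear time.
\end{lemma}
\begin{proof}
Add the arcs $x\to s$ and $t\to x$ for all $x$. They leave no cut, and now every closed set other than $\emptyset$ and $V$ is a cut. In linear time \cite{Tar72}, number the strongly connected components so that arcs between components go from higher to lower numbers. Let $\pi(x)$ be the number of the component of $x$. No closed set splits a component. If $\pi(x)<\pi(y)$, then $\{z:\pi(z)\le\pi(x)\}$ is closed and contains $x$ but not $y$.
\end{proof}

\begin{lemma}\label{lem:expand}
Let $\pi$ be a ranking of the mincuts of a directed weighted graph $N$ on $V$. Form $H$ by directing each edge of $N$ toward its end of lower rank, and in both directions if the ranks are equal. Then the cuts closed in $H$ are exactly the mincuts of $N$.
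\end{lemma}
\begin{proof}
Fix a maximum flow of $N$ and an edge $(x,y)$. If $\pi(x)<\pi(y)$, the edge leaves a mincut, so its only residual arc is $y\to x$. If $\pi(x)>\pi(y)$, it enters a mincut, so its only residual arc is $x\to y$. If the ranks are equal, no mincut separates $x$ and $y$. Thus $H$ is the residual graph together with some arcs that leave no mincut. Now apply Lemma~\ref{lem:flow}(1).
\end{proof}

\paragraph*{Description of the data structure:} Discard the pairs with $\LL(a,b)=\emptyset$. For each remaining $(a,b)\in P\cup\{(s,t)\}$, store $\lambda(a,b)$ and a ranking of $\LL(a,b)$. The ranking comes from Lemma~\ref{lem:compress}, applied to the residual graph of a maximum flow in $G_{a,b}$. Also store $P(e)$ for each nonempty edge; these sets are found in $\OO(m)$ time per phase. In total we use $\OO(n^2)$ space, $\OO(n)$ flow computations, and $\OO(mn)$ additional time.

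\paragraph*{Answering a query:} We first write the mincuts of $G'$ as a union of at most three families, and compute a ranking of each in $\OO(m)$ time.

If $e$ is empty, then $f$ is a maximum flow of $G'$. One family suffices, and Lemma~\ref{lem:compress}, applied to the residual graph of $f$ in $G'$, ranks it. If $e$ is nonempty, take the following families.
\begin{enumerate}[label=(\roman*)]
\item $\LL(s,t)$, provided that $f'=f^*$.
\item $\{C\in\LL(a,b): e\text{ leaves }C\}$, for each $(a,b)\in P(e)$ with $\lambda(a,b)=f'+\Delta$.
\end{enumerate}
Every listed cut has capacity at most $f'$ in $G'$, so it is a mincut of $G'$. Conversely, let $C$ be a mincut of $G'$. If $e$ does not leave $C$, then $f^*\le c(C)=f'\le f^*$, so $C$ is listed in (i). If $e$ leaves $C$, then $c(C)=f'+\Delta\le\tau(e)$ by Equation~\eqref{eq:new}, so $C$ is listed in (ii) by Lemma~\ref{lem:pairs}.

The ranking for (i) is stored. For a family in (ii), build the digraph of Lemma~\ref{lem:expand} from $G_{a,b}$ and the stored ranking, and add the arcs $s\to u$ and $v\to t$. Its closed cuts are exactly the members of that family, so Lemma~\ref{lem:compress} ranks it.

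These rankings determine $\DPQ(G')$. Two vertices lie in the same node exactly when they agree in every ranking, so a radix sort finds the nodes in $\OO(n)$ time. For an edge of $G'$ between two nodes, any ranking in which its ends differ shows whether it leaves or enters a mincut. In both cases its arc points toward the end of lower rank. This proves Theorem~\ref{thm:oracle}(3).

\begin{remark}
The DAG can change even when the mincut capacity does not. On a path $s\to x\to t$ with capacities $1$ and $2$, lowering the second capacity by $1$ creates the new mincut $\{s,x\}$. The query procedure in the arXiv version of \cite{BB24} returns the old DAG in this boundary case. The procedure above covers it, since families (i) and (ii) may occur together.
\end{remark}

\begin{note}
Insertions need no further idea. A cut that $(u,v)$ does not leave either misses $u$ or contains $v$. So inserting $(u,v)$ with capacity $\Delta$, or raising its capacity by $\Delta$, gives mincut capacity $\min\{f^*+\Delta,\lambda(s,u),\lambda(v,t)\}$. It is attained by $C_0$ or by any chosen member of $\LL(s,u)$ or $\LL(v,t)$, so two more stored cuts per vertex suffice.
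\end{note}

\section{A Mincut Cover and an $\OO(n)$ Space Oracle}\label{sec:cover}
Both parts of Theorem~\ref{thm:cover} rest on the following lemma.

\begin{lemma}[\cite{BB24}]\label{lem:enter}
No vital edge enters a mincut for a vital edge.
\end{lemma}
\begin{proof}
Let $C$ be a mincut for a vital edge $e$. Lower $w(e)$ by $\lambda(e)-f^*$, which lies in $[0,w(e))$. By Equation~\eqref{eq:new}, the mincut capacity is still $f^*$, and $C$ now attains it. A maximum flow of the new graph is also a maximum flow of $G$. By Lemma~\ref{lem:flow}(1), it uses no edge entering $C$, so no such edge is vital.
\end{proof}

Sort all cuts recorded by Algorithm~\ref{alg:main} by capacity. Each is a mincut for a vital edge, namely the edge being probed. A vital edge $e$ therefore enters none of them, while $\mathrm{cut}(e)$ is a mincut for $e$. Hence \emph{the first cut in the list that separates the ends of a vital edge is a mincut for that edge.}

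Build a binary tree as follows, starting from $U=V$. If no listed cut splits $U$, make $U$ a leaf. Otherwise label the node with the first cut $C$ that does, and recurse on $U\cap C$ to the left and on $U\setminus C$ to the right. The tree has at most $n$ leaves, and so at most $n-1$ labels. For vertices in different leaves, the lowest common ancestor carries the first listed cut that separates them. Thus the labels include a mincut for every vital edge.

For the compact oracle, keep only $f^*$, the tree, the capacity of each label, and the leaf of each vertex, with leaves numbered from left to right. Add an $\OO(n)$ space structure that finds lowest common ancestors in $\OO(1)$ time \cite{BF00}. Given $e=(u,v)$ and $\Delta$, return $f^*$ unless the leaf of $u$ is strictly to the left of the leaf of $v$. In that case $e$ leaves the cut $C$ at their lowest common ancestor, and we return $\min\{f^*,c(C)-\Delta\}$.

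If $e$ is vital, then this case occurs and $c(C)=\lambda(e)$, so the answer is correct by Equation~\eqref{eq:new}. If $e$ is not vital, every cut that it leaves has capacity at least $f^*+\Delta$, so the answer is $f^*$, as required. This proves Theorem~\ref{thm:cover}.

\begin{thebibliography}{99}
\bibitem{ACPPS26} M.~Ahi, K.~Choudhary, S.~Pande, Pushpraj, and L.~Saggi. Maximum-flow and minimum-cut sensitivity oracles for directed graphs. In \emph{ITCS}, LIPIcs 362, article 5, 2026.
\bibitem{AMO93} R.~K. Ahuja, T.~L. Magnanti, and J.~B. Orlin. \emph{Network Flows: Theory, Algorithms, and Applications}. Prentice Hall, 1993.
\bibitem{ACN01} Y.~P. Aneja, R.~Chandrasekaran, and K.~P.~K. Nair. Maximizing residual flow under an arc destruction. \emph{Networks}, 38, 2001.
\bibitem{AFLR19} G.~Ausiello, P.~G. Franciosa, I.~Lari, and A.~Ribichini. Max flow vitality in general and $st$-planar graphs. \emph{Networks}, 74, 2019.
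\bibitem{BB24} S.~Baswana and K.~Bhanja. Vital edges for $(s,t)$-mincut: Efficient algorithms, compact structures, \& optimal sensitivity oracles. In \emph{ICALP}, LIPIcs 297, 17:1--17:20, 2024. arXiv:2310.12096.
\bibitem{BBP23} S.~Baswana, K.~Bhanja, and A.~Pandey. Minimum+1 $(s,t)$-cuts and dual-edge sensitivity oracle. \emph{ACM Transactions on Algorithms}, 19, 2023.
\bibitem{BF00} M.~A. Bender and M.~Farach-Colton. The LCA problem revisited. In \emph{LATIN}, 2000.
\bibitem{Bha24} K.~Bhanja. Optimal sensitivity oracle for Steiner mincut. In \emph{ISAAC}, LIPIcs 322, article 10, 2024.
\bibitem{CH91} C.-K. Cheng and T.~C. Hu. Ancestor tree for arbitrary multi-terminal cut functions. \emph{Annals of Operations Research}, 33, 1991.
\bibitem{FF56} L.~R. Ford and D.~R. Fulkerson. Maximal flow through a network. \emph{Canadian Journal of Mathematics}, 8, 1956.
\bibitem{GN93} D.~Gusfield and D.~Naor. Extracting maximal information about sets of minimum cuts. \emph{Algorithmica}, 10, 1993.
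\bibitem{Has88} R.~Hassin. Solution bases of multiterminal cut problems. \emph{Mathematics of Operations Research}, 13, 1988.
\bibitem{Has90} R.~Hassin. An algorithm for computing maximum solution bases. \emph{Operations Research Letters}, 9, 1990.
\bibitem{Kru56} J.~B. Kruskal. On the shortest spanning subtree of a graph and the traveling salesman problem. \emph{Proceedings of the American Mathematical Society}, 7, 1956.
\bibitem{PQ80} J.-C. Picard and M.~Queyranne. On the structure of all minimum cuts in a network and applications. \emph{Mathematical Programming Study}, 13:8--16, 1980.
\bibitem{Tar72} R.~E. Tarjan. Depth-first search and linear graph algorithms. \emph{SIAM Journal on Computing}, 1, 1972.
\end{thebibliography}

\end{document}
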